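\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title{Holroyd's conjecture for $5$-chromatic graphs, up to one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $S$ of vertices of a $t$-chromatic graph is \emph{colorful} if it receives all colors in every $t$-coloring. Holroyd conjectured that such a set roots a $K_t$-minor, and Martinsson and Steiner proved this for $t=4$.

We prove the next case up to a single edge: every colorful set in a $5$-chromatic graph roots a $K_5^-$-minor. We obtain the full $K_5$-minor if $S$ has a vertex adjacent to all its other vertices, a case which contains the theorem of Martinsson and Steiner. We also show that every colorful set in a graph of chromatic number at least $7$ roots a $K_5$-minor.
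\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $G$ be graphs. An \emph{$F$-minor} in $G$ is a family $(B_f)_{f\in V(F)}$ of disjoint non-empty vertex sets, its \emph{branch-sets}, such that each $G[B_f]$ is connected and some edge joins $B_f$ to $B_g$ whenever $fg\in E(F)$. We write $K_t^-$ for $K_t$ with one edge deleted. The study of minors in graphs of given chromatic number has been driven by the following statement.

\begin{conjecture}[Hadwiger 1943~\cite{hadwiger}]
If $\chi(G)=t$, then $G$ has a $K_t$-minor.
\end{conjecture}

The conjecture is elementary for $t\le4$. It follows from the Four-Color Theorem for $t=5$ by Wagner~\cite{wagner}, and for $t=6$ by Robertson, Seymour and Thomas~\cite{rst}. For $t=7$ it is open, but was recently proved up to one edge: every $7$-chromatic graph has a $K_7^-$-minor~\cite{ks,erginsoy}. Counterexamples for very large $t$ are reported in~\cite{openai}.

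We are concerned with a rooted version. A minor is \emph{$S$-rooted} if each of its branch-sets meets $S$. A set $S\subseteq V(G)$ is \emph{colorful} if every proper $\chi(G)$-coloring of $G$ uses all colors on $S$.

\begin{conjecture}[Holroyd 1997~\cite{holroyd}]\label{conj:holroyd}
If $\chi(G)=t$ and $S$ is colorful in $G$, then $G$ has an $S$-rooted $K_t$-minor.
\end{conjecture}

The case $t$ of this conjecture implies the case $t+1$ of Hadwiger's, so in view of~\cite{openai} the question is for which small $t$ it holds. Holroyd settled $t\le3$, and Martinsson and Steiner~\cite{ms} settled $t=4$. Their proof rests on the description of graphs without a rooted $K_4$-minor~\cite{fmw}, and no such description is known for $K_5$ (see~\cite{dvorak}). For $t=5$, the Kempe chain results of Kriesell and Mohr~\cite{km} apply when $S$ consists of five vertices and induces a connected graph. For general $S$, we know of no earlier conclusion beyond the rooted $K_4$-minor supplied by~\cite{ms}. Our main result provides five rooted branch-sets with nine of the ten conjectured adjacencies.

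\begin{theorem}\label{thm:main}
Let $\chi(G)=5$ and let $S$ be colorful in $G$. Then $G$ has an $S$-rooted $K_5^-$-minor. If some vertex of $S$ is adjacent to all other vertices of $S$, then $G$ has an $S$-rooted $K_5$-minor.
\end{theorem}

Theorem~\ref{thm:main} contains the case $t=4$. Indeed, given a colorful set in a $4$-chromatic graph, add a universal vertex to both the graph and the set. At least four branch-sets of the resulting rooted $K_5$-minor avoid the new vertex.

We do not prove the case $t=5$ in full: the tenth adjacency remains open in general. We do obtain it when the chromatic number is slightly larger.

\begin{theorem}\label{thm:seven}
Let $S$ be colorful in $G$. If $\chi(G)\ge7$, then $G$ has an $S$-rooted $K_5$-minor. If Hadwiger's conjecture holds for $t=7$, then $\chi(G)\ge6$ suffices.
\end{theorem}

As in~\cite{holroyd,ms}, these results yield minors with a prescribed singleton branch-set.

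\begin{corollary}
Let $v$ be any vertex of a $t$-vertex-critical graph $G$.
\begin{itemize}
\item If $t=6$, then $G$ has a $K_6^-$-minor in which $\{v\}$ is a branch-set adjacent to all five others.
\item If $t\ge8$, then $G$ has a $K_6$-minor in which $\{v\}$ is a branch-set.
\end{itemize}
\end{corollary}
\begin{proof}
The graph $G-v$ is $(t-1)$-chromatic, and $N(v)$ is colorful in it because no $(t-1)$-coloring extends to $v$. Apply Theorem~\ref{thm:main} or~\ref{thm:seven} and add $\{v\}$.
\end{proof}

\medskip
\paragraph{\textbf{Organization and Outline.}}
Section~\ref{sec:prelim} collects notation and known results, and Section~\ref{sec:proof} contains the proofs. We avoid any structure theory for rooted $K_5$-minors. If $S$ is colorful in a $5$-chromatic graph, then adding a vertex with neighborhood $S$ creates a $K_6$-minor by~\cite{rst}. The main work is to move this minor to $S$ with little loss (Lemma~\ref{lma:transfer}). To do so, we contract edges inside branch-sets until a small separation appears. This idea comes from Robertson and Seymour~\cite{gm13}, whose argument needs a $K_{2r}$-minor to root a $K_r$-minor. With only six branch-sets, we must use both sides of the separation. The connectivity required for this is obtained by contracting along a fixed coloring, as in~\cite{ms}. Theorem~\ref{thm:seven} additionally uses a density theorem of Dvo\v{r}\'ak~\cite{dvorak}.

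\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $Y\subseteq V(G)$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$. For $S\subseteq V(G)$, let $G^a(S)$ be obtained from $G$ by adding a vertex, always called $z$, with neighborhood $S$. Note that $S$ is colorful and $\chi(G)=t$ if and only if $G$ is $t$-colorable and $G^a(S)$ is not.

The pair $(G,S)$ is \emph{internally $r$-connected} if $|N(Y)|\ge r$ for every non-empty $Y\subseteq V(G)\setminus S$. A \emph{minor of $(G,S)$} is obtained by deleting edges, deleting vertices outside $S$, and contracting edges. A contracted vertex belongs to $S$ exactly when one of the two ends did. Every rooted minor of the resulting pair lifts to an $S$-rooted minor of $G$.

We use Menger's theorem freely, once in the following form~\cite{perfect}. If there are $k$ disjoint $A$--$B$ paths, then for any smaller family of disjoint $A$--$B$ paths there are $k$ disjoint $A$--$B$ paths whose ends in $B$ include those of the smaller family. Here an $A$--$B$ path meets $A$ only in its first vertex and $B$ only in its last.

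\begin{theorem}[Robertson, Seymour and Thomas~\cite{rst}]\label{thm:rst}
Every graph that is not $5$-colorable has a $K_6$-minor.
\end{theorem}

We need the theorem of Fabila-Monroy and Wood only in the weak form used in~\cite{ms}.

\begin{theorem}[{\cite[Theorem~15]{fmw}, see \cite[Theorem~2.2]{ms}}]\label{thm:fmw}
Let $X$ be a set of four vertices of a graph $J$ with no $X$-rooted $K_4$-minor. Then one of the following holds.
\begin{enumerate}
\item $J$ is a spanning subgraph of a graph obtained from a plane graph, whose outer cycle has vertex set $X$, by attaching disjoint cliques of new vertices to triangles.
\item Deleting some two vertices of $J$ leaves at least three components.
\end{enumerate}
\end{theorem}

The remaining results are used only for Theorem~\ref{thm:seven}.

\begin{theorem}[{Dvo\v{r}\'ak~\cite[Theorems~2 and~4]{dvorak}}]\label{thm:dvorak}
Let $X$ be a set of five vertices of a graph $J$, and let $Y=V(J)\setminus X$. Then $J$ has an $X$-rooted $K_5$-minor if
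\begin{enumerate}
\item $J$ is $5$-connected and $|E(J)|\ge4|V(J)|-10$, or
\item $(J,X)$ is internally $5$-connected and at least $4|Y|+7$ edges have an end in $Y$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dirac~\cite{dirac}, Mader~\cite{mader}]\label{thm:critical}
Let $M\ne K_8$ be minor-minimal subject to $\chi(M)\ge8$. Then $M$ is $7$-connected and has minimum degree at least $8$, and no vertex of degree $8$ has three pairwise non-adjacent neighbors.
\end{theorem}

The \emph{Moser spindle} consists of two triangles $p_1p_2q$ and $p_3p_4q'$, the edge $qq'$, and a vertex $a$ adjacent to $p_1,\dots,p_4$. The following fact is known (see~\cite{kt,nt}); we include its short proof.

\begin{lemma}\label{lma:spindle}
A graph on seven vertices with no independent set of size three contains $K_4$ or the Moser spindle as a subgraph.
\end{lemma}
\begin{proof}
Suppose there is no $K_4$. The complement $\Gamma$ is triangle-free and has no independent $4$-set, so it is not bipartite. We must embed $\Gamma$ in the complement of the spindle, which is a $5$-cycle with two adjacent vertices duplicated. This is possible if $\Gamma=C_7$.

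Otherwise $\Gamma$ has a $5$-cycle $c_0\dots c_4$ and two further vertices $u,v$, where $u$ has at least as many neighbors on the cycle as $v$. These neighbors lie in $\{c_{i-1},c_{i+1}\}$ and $\{c_{j-1},c_{j+1}\}$ respectively, for some $i,j$, and it suffices to achieve $j=i\pm1$. If $uv\notin E(\Gamma)$ this is forced, as otherwise $\{u,v,c_i,c_{i+2}\}$ or $\{u,v,c_i,c_{i-2}\}$ is independent. If $uv\in E(\Gamma)$, then $u,v$ have no common neighbor, so we can choose $i$ such that $v$ has no neighbor in $\{c_{i-1},c_{i+1}\}$. Then $j=i+1$ or $j=i-1$ works.
\end{proof}

\section{The proof}\label{sec:proof}

The central statement makes no reference to colorings.

\begin{lemma}\label{lma:transfer}
Let $(G,S)$ be internally $r$-connected, and suppose that $G^a(S)$ has a $K_m$-minor.
\begin{enumerate}
\item If $(r,m)=(4,5)$, then $G$ has an $S$-rooted $K_4$-minor.
\item If $(r,m)=(5,6)$, then $G$ has an $S$-rooted $K_5^-$-minor.
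\item If $(r,m)=(5,7)$, then $G$ has an $S$-rooted $K_5$-minor.
\end{enumerate}
\end{lemma}

In (2) one cannot replace $K_5^-$ by $K_5$, and this is where our method loses an edge. To see this, let $S$ consist of a path $s_1s_2s_3s_4$ and a vertex $s_5$. Add a triangle whose vertices are joined to $\{s_2,s_4,s_5\}$, $\{s_1,s_3,s_5\}$ and $\{s_1,s_4,s_5\}$ respectively. The resulting pair is internally $5$-connected, and the triangle forms a $K_6$-minor with $\{s_1,s_2\}$, $\{s_3,s_4\}$ and $\{s_5,z\}$. However, every $s_i$ has degree three in $G$, so an $S$-rooted $K_5$-minor would need five vertices outside $S$.

We prepare the proof of Lemma~\ref{lma:transfer} with four lemmas. The first puts a minor of $G^a(S)$ into a normal form while keeping the following property.
\begin{equation}\label{eq:L}
\text{Every $W\subseteq V(G)\setminus S$ that contains a branch-set satisfies $|N(W)|\ge r$.}\tag{L}
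\end{equation}
Call an edge of $G$ \emph{inner} if its ends lie in the same branch-set. A set $W\subseteq V(G)\setminus S$ is \emph{blocking} if it contains a branch-set, $|N(W)|=r$, and $N(W)$ contains both ends of an inner edge. A \emph{core} is a blocking set each of whose vertices is a singleton branch-set.

\begin{lemma}\label{lma:core}
Let $r\in\{4,5\}$, let $F$ be an $r$-connected graph, and let $(G,S)$ be an internally $r$-connected pair such that $G^a(S)$ has an $F$-minor. After replacing $(G,S)$ by a suitable minor, $G^a(S)$ has an $F$-minor that satisfies \eqref{eq:L} and covers all vertices, such that either
\begin{enumerate}
\item all branch-sets not containing $z$ are singletons, or
\item there is a core $Y$, and every branch-set not contained in $Y$ meets $N(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=|V(F)|\ge r+1$. The given $F$-minor satisfies \eqref{eq:L}. Pass to a minor of $(G,S)$ with fewest vertices for which an $F$-minor satisfying \eqref{eq:L} exists. By \eqref{eq:L} the branch-sets lie in the component of $z$, so $G^a(S)$ is connected by minimality. Enlarging branch-sets preserves \eqref{eq:L}, so we may assume that they cover all vertices. If there is no inner edge, then (1) holds. Assume that there is one.

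\begin{claim}\label{claim:block}
Every inner edge lies in $N(W)$ for some blocking set $W$. If $W$ is blocking, then every branch-set not contained in $W$ meets $N(W)$, and $W$ contains at least $m-r+1\ge2$ branch-sets.
\end{claim}
\begin{proof}
Contracting an inner edge $uv$ preserves the $F$-minor, so by minimality some set $W$ violates \eqref{eq:L} in $G/uv$. The new vertex is a neighbor of $W$, since otherwise \eqref{eq:L} would fail in $G$. By \eqref{eq:L} again, in $G$ we have $|N(W)|=r$ and $u,v\in N(W)$.

If $W$ is blocking, then $N(W)$ meets at most $r-1$ branch-sets. As $F$ is $r$-connected, the union of the others is connected in $G^a(S)-N(W)$. This union meets $W$, and $z$ has no neighbor in $W$, so it lies in $W$.
\end{proof}

For $Y,Y'\subseteq V(G)$, let
\[
Q(Y,Y')=(N(Y)\cap Y')\cup(N(Y')\cap Y)\cup(N(Y)\cap N(Y')).
\]
Then
\begin{equation}\label{eq:sub}
N(Y\cap Y')\subseteq Q(Y,Y'),\qquad |Q(Y,Y')|+|N(Y\cup Y')|=|N(Y)|+|N(Y')|.
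\end{equation}

\begin{claim}\label{claim:minimal}
Let $Y$ be an inclusion-minimal blocking set that is not a core. Then $(r,m)=(5,6)$, and $Y$ is the union of two branch-sets. Moreover, some blocking set $Y^*$ contains exactly two branch-sets, neither of them in $Y$, and satisfies $|N(Y^*)\cap Y|\ge3$.
\end{claim}
\begin{proof}
Let $u\in Y$ be any vertex that is not a singleton branch-set. As $u\notin S$, there is an inner edge $uv$. Take a blocking set $Y^*$ with $u,v\in N(Y^*)$, and let $Q=Q(Y,Y^*)$. Then $u,v\in Q$, and $|Q|\le r$ by \eqref{eq:L} and \eqref{eq:sub}. If $Y\cap Y^*$ contained a branch-set, then \eqref{eq:L} would give $N(Y\cap Y^*)=Q$. Hence $Y\cap Y^*\subseteq Y\setminus\{u\}$ would be blocking, contrary to minimality.

So $Y$ and $Y^*$ share no branch-set. By Claim~\ref{claim:block}, every branch-set contained in one of them meets $Q$. Since $u$ and $v$ lie in a common branch-set,
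\[
5\ge r\ge|Q|\ge2(m-r+1)+1\ge5.
\]
Thus $(r,m)=(5,6)$, each of $Y,Y^*$ contains exactly two branch-sets, and $u,v$ lie in one of these four. As $u\notin Y^*$, it is one of the two in $Y$. The other one also meets $N(Y^*)$, so $|N(Y^*)\cap Y|\ge3$. Since $u$ was arbitrary, $Y$ is the union of its two branch-sets.
\end{proof}

Suppose that there is no core. Choose a minimal blocking set $Y_1$ and then a minimal blocking set $Y_2\subseteq Y_1^*$, where $Y_1^*,Y_2^*$ are given by Claim~\ref{claim:minimal}. Then $Y_1\cap Y_2=\emptyset$. Only three branch-sets avoid $Y_2\cup\{z\}$, and each of $Y_1,Y_2^*$ contains two of them, so these two sets share a branch-set. By \eqref{eq:L} and \eqref{eq:sub}, the set $Z=Y_1\cup Y_2^*$ has at most five neighbors. Three of these lie in $Y_2\subseteq Y_1^*$, and three of the five neighbors of $Y_1^*$ lie in $Y_1\subseteq Z$. Hence $|N(Z\cup Y_1^*)|\le4$, contrary to \eqref{eq:L}. So a core exists, and (2) follows from Claim~\ref{claim:block}.
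\end{proof}

Let $A$ be a graph and $S,T\subseteq V(A)$. We say that $T$ is \emph{linked to $S$} if there are $|T|$ disjoint $T$--$S$ paths. In that case the paths can be grown into disjoint connected sets $(Z_t)_{t\in T}$, with $t\in Z_t$ and $Z_t\cap S\ne\emptyset$, that cover all components of $A$ meeting $T$. Every family with these properties defines a \emph{contact graph} on $T$, in which $t,t'$ are adjacent if an edge joins $Z_t$ to $Z_{t'}$.

A contact graph contains $A[T]$, and two of its vertices lie in the same component if and only if they do in $A$. When we contract an edge with exactly one end $t\in T$, we call the new vertex $t$ again. Every contact graph of the contracted graph is also one of $A$.

\begin{lemma}\label{lma:step}
Let $T$ be linked to $S$ in $A$. Let $Q,R$ be disjoint paths in $A^a(S)$, each with two distinct ends in $T$, such that no edge of $Q\cup R$ has both ends in $T$. Then we can contract an edge of $A$ with exactly one end in $T$ so that $T$ stays linked to $S$, and $Q,R$ become disjoint paths with the same ends.
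\end{lemma}
\begin{proof}
If $T\subseteq S$, contract the first edge of one of $Q,R$ that avoids $z$. Otherwise let $(P_t)_{t\in T}$ be disjoint $T$--$S$ paths, where $P_t$ starts at $t$ and is trivial for $t\in S$. For each $t\in T\setminus S$ choose an edge $tu_t$ as follows: an edge of $Q\cup R$ if $t$ lies on $Q\cup R$, and the first edge of $P_t$ otherwise. Then $u_t\notin T\cup\{z\}$, and contracting any one of these edges preserves $Q$ and $R$ as required.

If some $u_t$ lies on none of the paths $P_s$, contract $tu_t$. Otherwise each $u_t$ lies on a path $P_{\sigma(t)}$ with $\sigma(t)\in T\setminus S$. The map $\sigma$ has a cycle, possibly of length one. For each $t$ on this cycle, replace $P_t$ by the edge $tu_t$ followed by the part of $P_{\sigma(t)}$ from $u_t$ to $S$. The paths are still disjoint, and we may contract $tu_t$ for any one $t$ on the cycle.
\end{proof}

Given a cyclic order of $T$, a \emph{chord} is an edge between two non-consecutive vertices of $T$. A \emph{cross} is a pair of disjoint paths whose four ends lie in $T$ and alternate in the cyclic order.

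\begin{lemma}\label{lma:cross}
Let $T$ be cyclically ordered and linked to $S$ in $A$. If $A^a(S)$ has a cross, then some contact graph has a chord.
\end{lemma}
\begin{proof}
We use induction on $|V(A)|$. Choose a cross $Q,R$ with fewest edges. Neither path has an internal vertex in $T$, since one of the two subpaths at such a vertex would still cross the other path. If $Q$ or $R$ is a single edge, it is a chord of every contact graph. Otherwise apply Lemma~\ref{lma:step} and the induction hypothesis.
\end{proof}

For the last auxiliary lemma, let $Y$ be a clique of size $k\in\{3,4\}$ and let $T$ be a set of $k+1$ other vertices. A \emph{good matching} is a perfect matching between $Y$ and $T\setminus\{u\}$, for some $u\in T$, such that at least three of its edges contain a neighbor of $u$. Its edges together with $\{u\}$ form a $T$-rooted $K_4$-minor if $k=3$, and a $T$-rooted $K_5^-$-minor if $k=4$.

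\begin{lemma}\label{lma:path}
Suppose that $T$ is split into two classes, every vertex of $Y$ has a neighbor in each class, and every non-empty $Y'\subseteq Y$ has at least $|Y'|+1$ neighbors in $T$. Then either there is a good matching, or $T$ has an enumeration $p_0,\dots,p_k$, alternating between the classes, such that adding any chord of this cyclic order creates a good matching.
\end{lemma}
\begin{proof}
By Hall's theorem, $Y$ can be matched onto $T\setminus\{u\}$ for every $u\in T$. So we may assume that every vertex of $T$ has at most two neighbors in $Y$. In particular, both classes have at least two vertices. We find a path $p_0w_1p_1\dots w_kp_k$ with $Y=\{w_1,\dots,w_k\}$ in which the $p_i$ alternate between the classes.

Let $k=3$. The classes are $\{a,a'\}$ and $\{b,b'\}$, where $a$ and $b$ have two neighbors in $Y$. If they have the same two, then $a',b'$ are adjacent to the third vertex of $Y$, and by hypothesis one of $a',b'$ also has a neighbor among the first two. After renaming we may therefore assume that $a$ is adjacent to $w_1,w_2$ and $b$ to $w_2,w_3$. Then $b'w_1aw_2bw_3a'$ is the required path.

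Let $k=4$. The classes are $\{a,a'\}$ and $\{b_1,b_2,b_3\}$, where the neighbors of $a$ in $Y$ are $w_1,w_2$ and those of $a'$ are $w_3,w_4$. Matching $Y$ onto $T\setminus\{a\}$, we may assume that $w_1b_1$, $w_2b_2$ and $w_4b_3$ are edges. By hypothesis, $w_3$ or $w_4$ has a neighbor in $\{b_1,b_2\}$. If $w_3$ has none, then it is adjacent to $b_3$, and we exchange $w_3$ and $w_4$. So by symmetry $w_3b_2$ is an edge, and $b_1w_1aw_2b_2w_3a'w_4b_3$ is the required path.

Every chord has an end $p_i$ with $0<i<k$. Match each $w_j$ to its neighbor on the path farther from $p_i$. Then $p_i$ has neighbors in the matching edges at $p_{i-1}$ and $p_{i+1}$, and the chord provides a third edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:transfer}]
Apply Lemma~\ref{lma:core} with $F=K_m$. If $r$ vertices of $G$ are singleton branch-sets, then they form a clique, which is linked to $S$ by \eqref{eq:L} and Menger's theorem. This gives an $S$-rooted $K_r$-minor. So we may assume that there is a core $Y$, a clique whose size $k$ satisfies $m-r+1\le k\le r-1$.

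Put $T=N(Y)$ and $A=G-Y$. By \eqref{eq:L} and Menger's theorem, $T$ is linked to $S$ in $A$. It suffices to find a contact graph $C$ such that $G[Y\cup T]\cup C$ has the required minor rooted at $T$, since we can then replace each $t\in T$ by $Z_t$.

The other $m-k$ branch-sets form a clique minor in $A^a(S)$, and they divide the $r$ vertices of $T$ into $m-k$ non-empty \emph{classes}. We use the following facts.
\begin{itemize}
\item Every vertex of $Y$ has a neighbor in every class. Thus a class of size one is complete to $Y$.
\item Some class contains an edge, because $Y$ is blocking.
\item The classes whose branch-sets avoid $z$ all lie in one component of $A$.
\item By \eqref{eq:L}, every non-empty $Y'\subseteq Y$ has at least $|Y'|+r-k$ neighbors in $T$. Hence $Y$ can be matched onto any $k$ vertices of $T$.
\end{itemize}

\medskip
\textbf{Case 1.} $(r,m,k)\in\{(4,5,3),(5,6,4)\}$. There are two classes, and Lemma~\ref{lma:path} applies. Unless there already is a good matching, the two branch-sets in $A^a(S)$ contain disjoint paths from $p_0$ to $p_2$ and from $p_1$ to $p_3$. By Lemma~\ref{lma:cross} some contact graph has a chord, and this creates a good matching.

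\medskip
\textbf{Case 2.} $(r,m,k)=(5,6,3)$. There are three classes. If two of them have size one, match $Y$ onto the remaining three vertices to obtain a $K_5^-$-minor. Otherwise there is one class $\{y\}$ and two classes of size two. Apply Lemma~\ref{lma:path} to $T\setminus\{y\}$. In its second outcome the edge inside a class is a chord, so in either outcome there is a good matching. The three matching edges are adjacent to $y$, so adding $\{y\}$ to the resulting $K_4$-minor gives a $K_5^-$-minor.

\medskip
\textbf{Case 3.} $(r,m,k)=(4,5,2)$. The classes are $\{x,x'\},\{y_1\},\{y_2\}$, and $xx'$ is an edge. We can write $Y=\{w,w'\}$ so that $wx$ and $w'x'$ are edges. Two classes lie in one component of $A$, so any contact graph has an edge between different classes. By symmetry it is $y_1y_2$ or $xy_1$. Take the branch-sets $\{w,x\},\{w',x'\},\{y_1\},\{y_2\}$ or $\{w,y_2\},\{w',x'\},\{x\},\{y_1\}$, respectively.

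\medskip
\textbf{Case 4.} $(r,m,k)=(5,6,2)$. The classes are $\{x,x'\},\{y_1\},\{y_2\},\{y_3\}$. As before, $Y=\{w,w'\}$ and $xx',wx,w'x'$ are edges.

It suffices to find a contact graph with a connected three-vertex subgraph containing at least two of the $y_i$. Indeed, by symmetry its vertex set is $\{y_1,y_2,y_3\}$ or $\{x,y_1,y_2\}$. Use these three vertices as singletons, and add $\{w,x\},\{w',x'\}$ or $\{w,y_3\},\{w',x'\}$, respectively. Each added set is adjacent to all four other sets, so we obtain a $K_5^-$-minor.

If $y_1,y_2,y_3$ lie in one component of $A$, then every contact graph has such a subgraph: either two $y_i$ are adjacent, or two have a common neighbor in $\{x,x'\}$. We may thus assume that $z$ lies in the branch-set of $y_3$, that $x,x',y_1,y_2$ lie in one component of $A$, and that $y_3$ lies in another. Now $\{x,x',y_1,y_2\}$ is a component of every contact graph. So we only need one in which $y_1,y_2$ are adjacent or have a common neighbor.

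The $K_4$-minor in $A^a(S)$ provides disjoint paths $Q$ from $y_1$ to $y_2$ and $R$ from $\{x,x'\}$ to $y_3$. We repeatedly shorten $R$ so that it contains only one of $x,x'$, and then apply Lemma~\ref{lma:step}, until that lemma no longer applies. At this point, by symmetry, $R$ runs from $x$ to $y_3$ and contains no other vertex of $T$. It is not a single edge, because $x$ and $y_3$ lie in different components of $A$. So an edge of $Q$ has both ends in $T$. If it is $y_1y_2$, we are done. Otherwise, by symmetry, $Q$ starts with the edge $y_1x'$.

The paths $Q-y_1$ and $R$ form a cross for the cyclic order $y_1,x',x,y_2,y_3$. By Lemma~\ref{lma:cross}, some contact graph contains both $y_1x'$ and a chord. As $y_3$ is isolated in it, the chord is $y_1y_2$, $x'y_2$ or $y_1x$. In the first two cases we are done. In the third, $y_1$ is adjacent to both $x$ and $x'$, and we are done because $y_2$ has a neighbor in $\{y_1,x,x'\}$.

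\medskip
\textbf{Case 5.} $(r,m)=(5,7)$. If $k=4$, then one of the three classes has size one, and matching $Y$ onto the other four vertices gives a $K_5$-minor. So let $k=3$. The classes are $\{x,x'\},\{y_1\},\{y_2\},\{y_3\}$, and $xx'$ is an edge. By symmetry we can write $Y=\{w_1,w_2,w_3\}$ so that $xw_1,xw_2,x'w_3$ are edges.

Two of the $y_i$ lie in one component of $A$. Hence, up to renaming the $y_i$, any contact graph contains $y_1y_2$, or $xy_1$, or both $x'y_1$ and $x'y_2$. In the first case, match $Y$ onto $\{x,x',y_3\}$. In the other two cases take, respectively,
\[
\{x\},\{y_1\},\{x',w_3\},\{y_2,w_1\},\{y_3,w_2\}
\quad\text{or}\quad
\{x'\},\{y_1\},\{x,w_1\},\{y_2,w_2\},\{y_3,w_3\}.
\]
Each time we obtain a $T$-rooted $K_5$-minor. This exhausts all cases.
\end{proof}

Next we show that a colorful set supplies the connectivity that Lemma~\ref{lma:transfer} requires.

\begin{lemma}\label{lma:color}
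Let $\chi(G)=t\ge5$ and let $S$ be colorful in $G$. Then $(G,S)$ has an internally $5$-connected minor $(G',S')$ such that $\chi(G')=t$ and $S'$ is colorful in $G'$. If $G[S]$ has a universal vertex, we may require the same of $G'[S']$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$. It suffices to show that $(G,S)$ is internally $5$-connected or has a smaller minor that is again $t$-chromatic with a colorful set of roots. Our reductions delete no vertex or edge of $G[S]$, so they preserve the existence of a universal vertex in it. Fix a $t$-coloring $c$ of $G$.

A vertex $v\notin S$ of degree less than $t$ can be deleted. If $v\notin S$ has degree $t$, then two of its neighbors have the same color under $c$. Delete $v$ and identify these two neighbors. The resulting minor $(G',S')$ is $t$-colorable by $c$. A $t$-coloring of $(G')^a(S')$ would use at most $t-1$ colors on $N(v)$, and so would extend to $G^a(S)$. Hence $S'$ is colorful and $\chi(G')=t$. We may therefore assume that all vertices outside $S$ have degree at least $t+1\ge6$.

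Suppose that some non-empty $Y\subseteq V(G)\setminus S$ has $|N(Y)|\le4$, and choose $Y$ minimal. Put $X=N(Y)$ and $J=G[Y\cup X]$. The degree bound gives $|Y|\ge3$. Also $|X|=4$, since otherwise we could remove a vertex from $Y$. Thus no non-empty subset of $Y$ has fewer than four neighbors.

\begin{claim}
$J$ has an $X$-rooted $K_4$-minor.
\end{claim}
\begin{proof}
Otherwise Theorem~\ref{thm:fmw} applies. In outcome (1), all attached cliques are empty, so Euler's formula shows that at most $3|Y|+1$ edges have an end in $Y$. But counting degrees gives at least $(6|Y|+4)/2$ such edges.

In outcome (2), let $J-\{u,v\}$ have at least three components. Each of them meets $X$, so each contains at most two vertices of $X$. Some component $K$ meets $Y$, and $N(K\cap Y)\subseteq\{u,v\}\cup(K\cap X)$. By minimality $K\cap Y=Y$. Then $X\subseteq K\cup\{u,v\}$, although the other components meet $X$.
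\end{proof}

By the claim, deleting $Y$ and making $X$ a clique produces a minor of $(G,S)$. In it, contract all edges between vertices of $X$ that have the same color under $c$, and call the result $(G',S')$. Then $c$ induces a $t$-coloring of $G'$. Any $t$-coloring of $(G')^a(S')$ would induce the same partition of $X$ as $c$. After permuting colors it would combine with $c|_Y$ to a $t$-coloring of $G^a(S)$, which is impossible. So $(G',S')$ is the required smaller minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lma:color} we may assume that $(G,S)$ is internally $5$-connected. The graph $G^a(S)$ is not $5$-colorable, so it has a $K_6$-minor by Theorem~\ref{thm:rst}. Lemma~\ref{lma:transfer}(2) now gives an $S$-rooted $K_5^-$-minor.

Suppose that $s\in S$ is adjacent to all other vertices of $S$. The pair $(G-s,S\setminus\{s\})$ is internally $4$-connected, and $G^a(S)-s$ has a $K_5$-minor. By Lemma~\ref{lma:transfer}(1), $G-s$ has an $(S\setminus\{s\})$-rooted $K_4$-minor. Adding $\{s\}$ completes an $S$-rooted $K_5$-minor.
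\end{proof}

For Theorem~\ref{thm:seven} we apply Lemma~\ref{lma:core} to a graph $F$ that need not be complete. The following lemma handles its first outcome.

\begin{lemma}\label{lma:local}
Let $J$ be a $6$-connected graph of minimum degree at least $7$ in which no vertex of degree $7$ has three pairwise non-adjacent neighbors. Then $J$ has an $X$-rooted $K_5$-minor for every set $X$ of five vertices.
\end{lemma}
\begin{proof}
Write $d_X(y)$ for the number of neighbors of $y$ in $X$. Suppose first that $d_X(y)\ge3$ for every $y\notin X$ of degree $7$. Then $d(y)+d_X(y)-8\ge\frac23d_X(y)$ for all $y\notin X$, and so
\[
|E(J)|-4(|V(J)|-5)=|E(J[X])|+\frac12\sum_{y\notin X}\bigl(d(y)+d_X(y)-8\bigr)\ge\frac13\sum_{x\in X}d(x)>10.
\]
Thus Theorem~\ref{thm:dvorak}(1) applies.

Now let $y\notin X$ have degree $7$ and $d_X(y)\le2$. If $N(y)$ contains a $K_4$, link $X$ to the resulting $K_5$. Otherwise, by Lemma~\ref{lma:spindle}, $N(y)$ contains a Moser spindle, labelled as in Section~\ref{sec:prelim}. The graph $J-\{a,q,q'\}$ is $3$-connected and contains at least three vertices of $X$, so it has three disjoint paths from $X$ to $\{p_1,\dots,p_4\}$. Hence $J$ has five disjoint $X$--$N(y)$ paths whose ends include three of the $p_i$, by symmetry $p_1,p_2,p_4$. These paths avoid $y$.

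The other two ends lie on the path $ap_3q'q$. Split this path into two subpaths containing one end each. Together with $\{p_1\}$, $\{p_2\}$ and $\{p_4,y\}$ they form a $K_5$-minor rooted at the five ends, which extends along the five paths to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Deleting a color class of an optimal coloring lowers $\chi(G)$ by one and leaves the rest of $S$ colorful. So we may assume that $\chi(G)\in\{6,7\}$, and by Lemma~\ref{lma:color} that $(G,S)$ is internally $5$-connected. If $G^a(S)$ has a $K_7$-minor, then Lemma~\ref{lma:transfer}(3) applies. In particular, this proves the conditional assertion.

It remains to consider the case that $\chi(G)=7$ and $G^a(S)$ has no $K_7$-minor. Since $\chi(G^a(S))=8$, this graph has a minor $M$ as in Theorem~\ref{thm:critical}. Apply Lemma~\ref{lma:core} with $r=5$ and $F=M$, and let $f$ be the vertex of $M$ whose branch-set contains $z$.

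Suppose that all other branch-sets are singletons. Then $G$ contains $J=M-f$ as a subgraph. By \eqref{eq:L} and Menger's theorem there are five disjoint $S$--$V(J)$ paths. By Theorem~\ref{thm:critical}, the graph $J$ satisfies the hypotheses of Lemma~\ref{lma:local}. So it has a $K_5$-minor rooted at the ends of these paths, and we are done.

Otherwise there is a core $Y$. Let $T=N(Y)$, and let $j$ be the number of branch-sets not contained in $Y$. Each of them meets $T$, and $T$ contains an inner edge, so $j\le4$. Also $j\ge2$, as we are not in the previous situation. Since $M$ has minimum degree at least $8$, every vertex of $Y$ has degree at least $8$ in $G$, and at least $j(9-j)\ge14$ edges join $Y$ to $T$. Hence at least $(8|Y|+14)/2=4|Y|+7$ edges have an end in $Y$.

By \eqref{eq:L}, the pair $(G[Y\cup T],T)$ is internally $5$-connected, and $T$ is linked to $S$ in $G-Y$. Theorem~\ref{thm:dvorak}(2) gives a $T$-rooted $K_5$-minor in $G[Y\cup T]$, which extends to an $S$-rooted $K_5$-minor in $G$.
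\end{proof}

\end{document}
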